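\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{On uniform-in-time energy estimates for the perfectly matched layer with variable damping and its discontinuous Galerkin spectral element approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the perfectly matched layer (PML) for the acoustic wave equation in a homogeneous medium, in two and three space dimensions (2D and 3D). The damping functions are arbitrary bounded nonnegative functions, edges and corners are included, and the initial data are supported where the damping vanishes.
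First, for the continuous PML surrounding a box, we prove that the energy in the box never exceeds a constant times the initial energy.
Second, for the discontinuous Galerkin spectral element method (DGSEM) of Duru, Gabriel and Kreiss, we bound the pressure for all times, and the whole energy when the initial velocity vanishes. The constants are independent of time, of the Cartesian mesh and of the polynomial degree.
Third, for a nonzero initial velocity, we show that the discrete velocity grows at most like $\log t$ in 2D, and at most like a power of the logarithm of time and resolution in 3D.
Finally, we show by an example that the logarithm cannot be removed. The 2D estimate is therefore optimal.
\end{abstract}

\section{Introduction}
The perfectly matched layer (PML) \cite{Ber,CW} truncates a wave propagation problem by surrounding the region of interest with an absorbing layer. The damping vanishes in that region and is positive in the layer, so it is never constant in practice. A useful stability theory must allow for this, at edges and corners as well as along faces, and it must survive discretization.

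Duru, Gabriel and Kreiss \cite{DGK} found that a discontinuous Galerkin spectral element method (DGSEM) for the acoustic PML becomes stable when the numerical fluxes are also included in the auxiliary equations. Their main result, \cite[Theorem 5]{DGK}, is an estimate in the Laplace space for two elements, which excludes growing modes. It is stated for element-wise constant damping. The proof, however, treats the PML metrics as scalars, and \cite{LDK} describes it as a result for constant damping.

The time-uniform energy estimates of \cite{BJ,BGIK}, which cover discrete schemes too, also require constant damping. For variable damping, Diaz and Joly \cite{DJ} computed fundamental solutions of the continuous problem. B\'ecache and Kachanovska \cite{BK} proved stability of the continuous PML in a waveguide, where only one coordinate is stretched. With corners and variable damping, the estimates of Ludvigsson, Duru and Kreiss \cite{LDK} for finite elements, and of Halpern and Rauch \cite{HR} for the Pauli system, allow exponential growth. Halpern and Rauch single out bounds uniform in time, for variable damping, as an important open problem. See \cite{DK} for a review.

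The objective of this paper is to obtain such bounds for the acoustic wave equation. The natural goal is $E(t)\le CE(0)$, where $E$ is the physical energy and $C$ depends on neither time nor discretization. We prove this for the continuous PML surrounding a box. For the DGSEM we prove it for three of the four blocks of the solution operator. We disprove it for the fourth block, which maps velocity to velocity, and we find the exact worst-case growth of that block in 2D. In contrast to \cite{DGK}, the medium is homogeneous. This assumption cannot simply be dropped, because a heterogeneity away from the layer can make the PML unstable \cite{BKW}.

In the Laplace space the PML operator is a sum of commuting one-dimensional operators, as in the spectral analysis of \cite{KP}. These operators are not normal, so the location of the spectrum gives no mesh-independent bound. The main new tool is an exact symmetrizer for them, built from a harmonic extension in an extra variable. It is a square function in the sense of \cite{Mc}. We also use two known devices: the passage from square integrals of resolvents to pointwise bounds in time \cite{Go,SF}, and the positivity of the real part of a resolvent in Cauchy's formula \cite{DD}.

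Section 2 contains the equations. The continuous estimates are stated in section 3, and the discrete estimates in section 4. Section 5 presents the example of logarithmic growth, and section 6 lists what remains open. The longer proofs are in the appendices.

\section{Equations}
\subsection{The acoustic wave equation and boundary conditions}
Let $n\in\{2,3\}$, and let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of bounded intervals. In units where the density and the wave speed equal one, the pressure $p$ and the velocity $u=(u_1,\dots,u_n)$ satisfy
\[
\partial_tp+\sum_j\partial_ju_j=0,\qquad \partial_tu_j+\partial_jp=0 .
\]
On a face normal to the $x_j$-axis, with outward normal $\n=\pm1$, we impose
\begin{equation}\label{bc}
\frac{1-r}{2}\,\n u_j-\frac{1+r}{2}\,p=0 .
\end{equation}
The reflection coefficient $r\in[-1,1]$ is constant on each face. We write $U=(p,u)$ and $E(t)=\frac12\|U(t)\|^2$, where the norm is that of $L^2(\Omega)$.

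\subsection{The PML}
Let $d_j=d_j(x_j)$ be measurable, with $0\le d_j\le d_*$. The PML of \cite{DGK} has auxiliary variables $\psi_2,\dots,\psi_n$ and reads
\begin{equation}\label{pml}
\begin{gathered}
(\partial_t+d_1)p+\sum_j\partial_ju_j+\sum_{j\ge2}\psi_j=0,\qquad (\partial_t+d_j)u_j+\partial_jp=0,\\
(\partial_t+d_j)\psi_j+(d_j-d_1)\partial_ju_j=0 .
\end{gathered}
\end{equation}
The initial data are called \emph{physical} if $\psi_j(0)=0$ and $U^0=(p^0,u^0)$ is supported where all the $d_j$ vanish. A tilde denotes the Laplace transform, with dual variable $s=a+ib$. We set
\[
S_j=1+d_j/s,\qquad \cS=S_1\cdots S_n,\qquad \cS_j=\prod_{k\ne j}S_k .
\]

\section{Weak formulation and energy estimates for the PML}
On faces with $r<1$ let $\beta=(1+r)/(1-r)$, and let $\Gamma_j$ be the union of such faces normal to the $x_j$-axis. We work with the functions in $H^1(\Omega)$ that vanish on the faces with $r=1$. For physical data, elimination of $\tilde u$ and $\tilde\psi_j$ gives, for all test functions $q$,
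\begin{equation}\label{weak}
\int_\Omega\Big(s\cS\tilde pq+\sum_j\frac{\cS_j}{s+d_j}\partial_j\tilde p\,\partial_jq\Big)+\sum_j\int_{\Gamma_j}\beta\cS_j\tilde pq=\int_\Omega\Big(p^0q+\frac1s\sum_ju_j^0\partial_jq\Big).
\end{equation}
The velocity is $\tilde u_j=(u_j^0-\partial_j\tilde p)/(s+d_j)$. For real $s>0$ this problem is coercive, and we take it as the definition of the solution.

We say that the PML \emph{surrounds} a box $\Omega^*=\prod\Omega_j^*$ if each $d_j$ vanishes on the interval $\Omega_j^*$ and has positive integral on both components of $\Omega_j\setminus\Omega_j^*$.

\begin{theorem}\label{thm:cont}
Consider the PML \eqref{pml}, \eqref{bc} with physical data. There is a constant $C$, independent of the data, such that the following hold for almost every $t>0$.
\begin{itemize}
\item[1)] $\|p(t)\|\le C\|U^0\|$. If $u^0=0$, then $E(t)\le CE(0)$.
\item[2)] If the PML surrounds $\Omega^*$ and $U^0$ is supported in $\Omega^*$, then $\|U(t)\|_{L^2(\Omega^*)}\le C\|U^0\|$.
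\end{itemize}
\end{theorem}
Theorem \ref{thm:cont} is derived in Appendix \ref{app:cont} from the discrete analysis, to which we now turn.

\section{The discontinuous Galerkin spectral element method}
\subsection{Boundary and inter-element procedures}
Consider one direction, and omit its index $j$. Divide the interval into elements $e$ of arbitrary lengths. Let $H=V$ be the space of discontinuous piecewise polynomials of degree $P\ge1$. Its inner product is given by a quadrature rule with $P+1$ nodes in each element and positive weights, exact for degree $2P-1$. The Gauss, Gauss--Radau and Gauss--Lobatto rules qualify. Let $D$ be multiplication by nodal damping values in $[0,d_*]$.

At an interface, $[q]$ is the right trace minus the left trace, and $\{q\}$ is their mean. Define
\begin{gather*}
(Gp,v)=\sum_e(p',v)_e+\sum_{\rm int}[p]\{v\}-\sum_{\rm bdry}\tfrac{1+r}{2}\,\n pv,\\
(J^pp,q)=\tfrac12\sum_{\rm int}[p][q]+\sum_{\rm bdry}\tfrac{1+r}{2}\,pq,\qquad
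(J^uu,v)=\tfrac12\sum_{\rm int}[u][v]+\sum_{\rm bdry}\tfrac{1-r}{2}\,uv .
\end{gather*}
The upwind states are $\hat p=\{p\}-\frac12[u]$ and $\hat u=\{u\}-\frac12[p]$ at an interface. At a boundary they are $\hat p=\frac{1-r}2(p+\n u)$ and $\n\hat u=\frac{1+r}2(p+\n u)$. For $v$ supported in $e$, summation by parts gives
\begin{equation}\label{flux}
\begin{split}
(Gp+J^uu,v)&=(p',v)_e+\sum_{\partial e}\n(\hat p-p)v,\\
(J^pp-G^*u,v)&=(u',v)_e+\sum_{\partial e}\n(\hat u-u)v .
\end{split}
\end{equation}
These are the derivatives with flux fluctuations used in \cite{DGK}. The analysis uses only the following three properties.
\begin{itemize}
\item[(H1)] $H$ and $V$ are real Hilbert spaces, with $\dim H<\infty$ and $G:H\to V$ linear. The operators $J^p$ on $H$, $J^u$ on $V$, and $D$ on each of $H$ and $V$, are bounded, symmetric and nonnegative, and $D\le d_*$.
\item[(H2)] Let $\Pi$ be the orthogonal projection onto $\cN=\ker G\cap\ker J^p$. For all $p$ and $u$,
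\[
\|p-\Pi p\|^2\le C_0\big(\|Gp+J^uu\|^2+(J^pp,p)+(J^uu,u)\big).
\]
\item[(H3)] Either $D=0$, or $(Dp,p)\ge\sigma\|p\|^2$ for all $p\in\cN$, where $\sigma>0$.
\end{itemize}

\begin{lemma}\label{lem:poinc}
The DGSEM satisfies {\rm(H2)}, with $C_0$ depending only on the interval and the reflection coefficients. The space $\cN$ consists of the constants if $r=-1$ at both ends, and $\cN=\{0\}$ otherwise.
\end{lemma}
\begin{proof}
Put $f=Gp+J^uu$ and $Y^2=(J^pp,p)+(J^uu,u)$, and let $\ell$ be the length of the interval. At every element end, $|\hat p-p|\le Y$. Taking $v=1$ in \eqref{flux} shows that $\hat p$ changes by $(f,1)_e$ across $e$. Hence any two values of $\hat p$ differ by at most $\ell^{1/2}\|f\|$.

Now let $x\in e=(x_-,x_+)$, and let $v$ be the $L^2(e)$-projection of the indicator of $(x_-,x)$ onto polynomials of degree $P-1$. Then $(p',v)_e=p(x)-p(x_-)$ and $\|v\|\le\ell^{1/2}$. On the reference element, the kernel of this projection at $\pm1$ is $\frac12(\mathsf L_P\pm\mathsf L_{P-1})'$ up to sign, where the Legendre polynomials satisfy $|\mathsf L_k|\le1$. Thus $|v(x_\pm)|\le2$, and \eqref{flux} gives $|p(x)-p(x_-)|\le\ell^{1/2}\|f\|+4Y$.

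The oscillation of $p$ is therefore at most $3\ell^{1/2}\|f\|+10Y$. At an end with $r>-1$ we also have $|p|^2\le2Y^2/(1+r)$. If there is no such end, the constants belong to $\cN$.
\end{proof}
So (H3) is void unless $r=-1$ at both ends and $D\ne0$. In that case $\sigma$ is a lower bound for the quadrature mean of the damping.

\subsection{The Galerkin approximation}
Each one-dimensional operator acts on its own factor of a tensor product. The pressure lies in $\bigotimes_kH_k$, and $u_j$ lies in the same product with $H_j$ replaced by $V_j$. The semi-discrete PML is
\begin{equation}\label{dg}
\begin{gathered}
\dot p+D_1p+\sum_j(J_j^pp-G_j^*u_j)+\sum_{j\ge2}\psi_j=0,\qquad \dot u_j+(D_j+J_j^u)u_j+G_jp=0,\\
\dot\psi_j+D_j\psi_j+(D_j-D_1)(J_j^pp-G_j^*u_j)=0 .
\end{gathered}
\end{equation}
This is the scheme of \cite{DGK} with stabilizing parameters $\omega_y=\omega_z=1$. Norms are now quadrature norms, and physical data are those with $\psi_j(0)=0$ and $D_kU^0=0$ for all $k$. Put
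\[
\Lambda=2+\sum_j\big(\|G_j\|+\|J_j^p\|\big),\qquad
\Theta(t)=\begin{cases}\log(2+t),&n=2,\\ \log^5(\Lambda+t),&n=3.\end{cases}
\]
For the three Gauss rules, $\Lambda=O(1+P^2/h_{\min})$, where $h_{\min}$ is the smallest element length.

\begin{theorem}\label{thm:dg}
Consider the DGSEM \eqref{dg} on any Cartesian mesh, with any degree $P\ge1$ and any nodal damping values in $[0,d_*]$. There are no modes with $\Re s>0$. For physical data and all $t\ge0$,
\begin{equation}\label{main}
\|p(t)\|\le C\|U^0\|,\qquad \|u(t)\|\le C\|p^0\|+C\,\Theta(t)\|u^0\| .
\end{equation}
In particular, $E(t)\le2C^2E(0)$ if $u^0=0$. The constant $C$ depends only on $\Omega$, the reflection coefficients, $d_*$ and $\sigma$.
\end{theorem}
By Duhamel's principle, a source $f$ in the pressure equation, supported where the damping vanishes, contributes at most $2C\int_0^t\|f\|$ to $\|U(t)\|$.

To prove the theorem we go to the Laplace space. Now $S_j=I+D_j/s$, and we introduce
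\begin{gather*}
B_j=(s+D_j+J_j^u)^{-1},\qquad K_j=J_j^p+G_j^*B_jG_j,\qquad \cP(s)=s\cS+\sum_jK_j\cS_j,\\
\cO p=(p,B_1G_1p,\dots,B_nG_np),\qquad \cT(s)=\cO\,\cP^{-1}\cO^T .
\end{gather*}
Here $T$ denotes transposition for the bilinear pairing $\langle p,q\rangle=(p,\bar q)$. Eliminate $\tilde\psi_j$ and $\tilde u_j$ from the transform of \eqref{dg}, and multiply by $\cS_1$. For physical data, each $\cS_j$ acts as the identity on $U^0$, so
\begin{equation}\label{red}
\cP\tilde p=\cO^TU^0,\qquad \tilde u_j=B_ju_j^0-B_jG_j\tilde p .
\end{equation}
The matrix $\cT$ has four blocks, indexed by $p$ and $u$.

\begin{proposition}\label{prop}
Assume {\rm(H1)--(H3)} in every direction. Then $\cP(s)$ is invertible for $\Re s>0$, and the inverse Laplace transform $\mathsf T(t)$ of $\cT$ satisfies
\[
\|\mathsf T_{pp}(t)\|+\|\mathsf T_{pu}(t)\|+\|\mathsf T_{up}(t)\|\le C,\qquad \|\mathsf T_{uu}(t)\|\le C\,\Theta(t),
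\]
where $C$ depends only on $C_0$, $d_*$ and $\sigma$.
\end{proposition}
The proof is in Appendix \ref{app:prop}.

\begin{proof}[Proof of Theorem \ref{thm:dg}]
A mode with $\Re s>0$ satisfies $\cP p=0$. Hence $p=0$, and then $u=0$ and $\psi_j=0$. The operator $B_j$ is the transform of the contraction $e^{-t(D_j+J_j^u)}$. So \eqref{main} follows from \eqref{red}, Lemma \ref{lem:poinc} and Proposition \ref{prop}.
\end{proof}

\section{An example of logarithmic growth}\label{sec:ex}
Take $\Omega=(-1,1)^2$, with $r=-1$ at $x_1=\pm1$ and $r=1$ at $x_2=\pm1$. Let $d_2=0$, and let $d_1$ equal $0$ on $(-1,0)$ and $1$ on $(0,1)$. Use $P=1$ with Gauss--Lobatto nodes, and a single element in $x_2$. In $x_1$ use the element $e_0=(-1,0)$, followed by elements $e_1,\dots,e_N$ of lengths
\[
|e_m|=mh,\qquad h=\frac{2}{N(N+1)} .
\]
Let $\mathbf 1_0$ be the indicator of $e_0$. The initial data are $p^0=u_1^0=0$ and $u_2^0=x_2\mathbf 1_0(x_1)$. Only the mesh in the layer depends on $N$.

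\begin{theorem}\label{thm:ex}
There is $c>0$ such that, for every large $N$, the solution of \eqref{dg} satisfies
\[
\|u(t_N)\|\ge c\log(N+t_N)\,\|u^0\|
\]
at some time $t_N$. The same holds for the norm of $u$ restricted to the undamped element.
\end{theorem}
The proof is in Appendix \ref{app:ex}. It shows that the graded layer returns slow evanescent waves as a late echo with a logarithmic peak.

Thus no bound $E(t)\le CE(0)$ holds uniformly in the mesh, even for a fixed, element-wise constant damping. By \eqref{main}, $t_N\to\infty$, so the factor $\log(2+t)$ is optimal in 2D. The example extends to 3D as a solution independent of $x_3$, with $d_3=0$ and $r=-1$ on the two new faces.

\section{Summary and outlook}
In a homogeneous medium, the acoustic PML with arbitrary damping satisfies estimates that are uniform in time. The DGSEM of \cite{DGK} inherits them uniformly in the mesh and the degree, except for a logarithm in the response of the velocity to an initial velocity. That logarithm is really present.

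Our result for this one block is not sharp in 3D. The lower bound is a logarithm, while the upper bound is its fifth power and depends on the resolution through $\Lambda$. For the continuous problem we bound the same block only when the PML surrounds the box. We have not treated time discretization or curvilinear meshes.

\appendix
\section{Proof of Proposition \ref{prop}}\label{app:prop}
The symbol $\lesssim$ hides constants that depend only on $C_0$, $d_*$ and $\sigma$. All spaces are complexified, and $\Re M=(M+M^*)/2$ for an operator $M$. By conjugation we may assume $b\ge0$, and we put $\theta=\arg s$. The index $j$ is dropped when only one direction is involved.

\subsection{Basic identities}
Let $L=S^{-1}K$ and $F(z)=(zS+K)^{-1}$, so that $\cP=\cS(s+\sum_jL_j)$. The operators $S$, $K$ and $\cP$ equal their transposes. For $p\in H$, put $w=BGp$ and $N=(J^pp,p)+((D+J^u)w,w)\ge0$. Then
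\begin{equation}\label{A}
A(z,p):=((zS+K)p,p)=z\|p\|^2+\frac zs(Dp,p)+\bar s\|w\|^2+N .
\end{equation}
If $a>0$, the numerical ranges of $S$ and $K$ lie in the sector $-\theta\le\arg\le0$. Every nonzero eigenvalue of $L$ therefore satisfies $|\arg\lambda|\le\theta<\pi/2$. The $L_j$ commute, so $\cP$ is invertible.

Since $Gp-J^uw=(s+D)w$, hypothesis (H2) gives
\begin{equation}\label{P}
\|p-\Pi p\|^2\lesssim(1+|s|)\big(|s|\|w\|^2+N\big).
\end{equation}
For $n=2$ and $a>0$, formula \eqref{A} shows that $sK_1S_2=(\bar sW_1+N_1)(s+D_2)$. Here $W_1=(B_1G_1)^*B_1G_1$, and $N_1\ge0$ is the operator of the form $N$. Both commute with $D_2$. Also $s^2\cS=(s+D_1)(s+D_2)$. Hence
\begin{equation}\label{2D}
\Re\big(s(K_1S_2+K_2S_1)p,p\big)\ge|s|^2\sum_j\|B_jG_jp\|^2,\qquad \Re(s^2\cS p,p)\ge-|s|^2\|p\|^2 .
\end{equation}

If all $D_j=0$, the solution of the undamped scheme satisfies
\begin{equation}\label{en}
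\frac{d}{dt}\|U\|^2=-2\sum_j\big((J_j^pp,p)+(J_j^uu_j,u_j)\big),
\end{equation}
and \eqref{red} gives $\|\mathsf T(t)\|\le2$. We may therefore assume that the second alternative of (H3) holds in some direction. We call such a direction \emph{damped}. In it, \eqref{P} gives, for $|s|\le1$,
\begin{equation}\label{Pd}
\|p\|^2\lesssim|s|\|w\|^2+N+(Dp,p).
\end{equation}

\subsection{Low frequencies}
\begin{lemma}\label{lem:low}
There is $s_0>0$, depending only on $C_0,d_*,\sigma$, such that for $a>0$ and $|s|\le s_0$,
\[
\|\cT_{pp}\|+\|\cT_{pu}\|+\|\cT_{up}\|\lesssim|s|^{-4/5},\qquad
\|\cT_{uu}\|\lesssim\begin{cases}|s|^{-1},&n=2,\\ |s|^{-1}\log^4(\Lambda/|s|),&n=3.\end{cases}
\]
\end{lemma}
\begin{proof}
We choose small constants $\epsilon_1$ and $\kappa$, then $\epsilon_0\ll\epsilon_1\kappa$, and finally $s_0$.

\emph{Step 1: resolvent bounds.} Let $X=|s|^{1/2}BG$ and $\phi=\arg z$. Let $Z_1$ be the set of $z\ne0$ within distance $2\epsilon_1|s||z|$ of the sector $-\pi/2\le\arg\le\pi/4$. Let $Z_2=\{0<|z|\le2\kappa,\ 0\le\phi\le3\pi/4\}$. We claim that on $Z_1\cup Z_2$
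\begin{equation}\label{res}
\|F\|\lesssim|z|^{-1},\qquad\|XF\|+\|FX^T\|\lesssim\|F\|^{1/2},\qquad\|XFX^T\|\lesssim1,
\end{equation}
and that the same holds with $F^*$ for $F$, or $X^*$ for $X^T$. Since $B$ is normal, all of this follows from
\begin{equation}\label{coer}
|z|\|p\|^2+\|Xp\|^2\lesssim|A(z,p)| .
\end{equation}
By \eqref{A},
\begin{equation}\label{rot}
\Re\big(e^{i(\theta-\phi)/2}A\big)=\cos\tfrac{\theta+\phi}2\,\big(|z|\|p\|^2+\|Xp\|^2\big)+\cos\tfrac{\theta-\phi}2\,\big(|z/s|(Dp,p)+N\big).
\end{equation}
This proves \eqref{coer} for $-\pi/2\le\phi\le\pi/4$. As $\|S\|\lesssim1/|s|$, it persists on $Z_1$ when $\epsilon_1$ is small.

On $Z_2$, the last three terms of \eqref{A} lie in a sector of opening $3\pi/4$. The modulus of their sum is thus comparable to $|z/s|(Dp,p)+\|Xp\|^2+N$. In a damped direction, \eqref{Pd} bounds the first term of \eqref{A} by $C(\kappa+|s|)$ times this quantity. We obtain \eqref{coer}, and also
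\begin{equation}\label{gain0}
\|F(z)\|\lesssim1+|s|/|z|\quad\text{on }Z_2 .
\end{equation}
In any other direction $D=0$ and $\cN$ reduces $K$. On $\cN$ we have $F=1/z$ and $X=0$, and on $\cN^\perp$ the same argument applies with \eqref{P}. This proves the claim.

\emph{Step 2: the contour.} Put $v=-\epsilon_0|s|$ and $\vartheta=\epsilon_1|s|$. Let $\cD=\cD_1\cup\cD_2$, where
\[
\cD_1=v+\{-\pi/4\le\arg\le\pi/2-\vartheta\},\qquad \cD_2=\{\Re\lambda\ge0,\ \Im\lambda\le-\kappa\}.
\]
Its boundary consists of an \emph{upper ray} from $v$, two segments joining $v$ to $-i\kappa$, and the \emph{lower ray} $\{-i\eta:\eta\ge\kappa\}$. Suppose that $\lambda$ is not interior to $\cD$ and that $\Re\lambda>0$. Then $-\lambda\in Z_1\cup Z_2$. So the spectrum of $L$ is interior to $\cD$. Likewise $-\lambda\in Z_1$ on the upper ray, and $-\lambda\in Z_2$ on the two segments.

On the upper ray and the segments we have, in a damped direction,
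\begin{equation}\label{gain}
\|F(-\lambda)\|\lesssim|s|^{-1/2}.
\end{equation}
On the segments this follows from \eqref{gain0}, and for $|\lambda|\ge|s|^{1/2}$ from \eqref{res}. On the rest of the upper ray, $z=-\lambda$ has $\Re z\ge\epsilon_0|s|/2$ and $\Im z\le0$. Hence $\cos\frac{\theta-\phi}2\ge\frac12\cos\phi\gtrsim|s|/|z|$. Now \eqref{rot} gives $\|Xp\|^2+(Dp,p)\lesssim|A|$ and $N\lesssim|s|^{-1/2}|A|$, and \eqref{Pd} yields \eqref{gain}.

For $\lambda_1,\dots,\lambda_n\in\cD$, put $R=|s|+\max|\lambda_j|$. We claim that
\begin{equation}\label{geo}
\Big|s+\sum_j\lambda_j\Big|\gtrsim|s|R .
\end{equation}
If all $\lambda_j\in\cD_1$, then $s$ and the $\lambda_j-v$ lie in a sector of opening $3\pi/4$, and the left side is even $\gtrsim R$. Otherwise put $\lambda_j'=\lambda_j$ on $\cD_2$ and $\lambda_j'=\lambda_j-v$ elsewhere. Then $\sum|\lambda_j'|\ge\kappa$, and
\[
\Re\Big(e^{i\vartheta/2}\big(s+\sum\lambda_j\big)\Big)\ge\sin(\vartheta/2)\Big(\sum|\lambda_j'|-|s|\Big)-n\epsilon_0|s|\gtrsim|s|R .
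\]
This proves \eqref{geo}.

Let $\Gamma$ be the union of $\partial\cD$ and the \emph{horizontal ray} $-i\kappa+[0,\infty)$. Suppose that all $\lambda_j\in\Gamma$, and that those on the upper ray have modulus at most $\epsilon_2R$, with $\epsilon_2$ small. Then
\begin{equation}\label{geo2}
\Big|s+\sum_j\lambda_j\Big|\gtrsim R .
\end{equation}
Indeed, we may assume $R\ge\kappa\gg|s|$, by the first case above. The remaining $\lambda_j$ lie within $|v|$ of the fourth quadrant, so they cannot cancel.

\emph{Step 3: Cauchy's formula.} Let $f$ be analytic on $\cD$ and $O(1/|\lambda|)$. Then $f(L)S^{-1}=-\frac1{2\pi i}\int_{\partial\cD}f(\lambda)F(-\lambda)\,d\lambda$. On the lower ray write $F(-\lambda)=2\Re F(-\lambda)-F(\bar\lambda)^*$. The last term is analytic in $\cD_2$, so its integral can be moved to the horizontal ray, where $\bar\lambda\in Z_1\cup Z_2$. We obtain
\[
f(L)S^{-1}=\int_\Gamma f(\lambda)W(\lambda)\,|d\lambda| .
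\]
Off the lower ray, $W$ obeys the bounds that \eqref{res} and \eqref{gain} give for $F$. On the lower ray, $W=\pi^{-1}\Re F(i\eta)$.

For $\Re z\ge0$, $z\neq0$, each term of \eqref{A} has nonnegative real part after multiplication by $e^{i\pi/4}z^{-1/2}$. Hence $\Re(e^{-i\pi/4}z^{1/2}F(z))$ is a nonnegative harmonic function in the right half-plane. Its value at $z=R'$ dominates the Poisson integral of its boundary values. Thus $W\ge0$ on the lower ray, and
\begin{equation}\label{mass}
\int_{R'}^{2R'}\Re F(i\eta)\,d\eta\le CR'\,\Re\big(e^{-i\pi/4}F(R')\big),\qquad R'\ge\kappa .
\end{equation}

Cut $\Gamma$ into straight pieces $\gamma$, each of length $\lesssim R'$ and with $|\lambda|\simeq R'$, for dyadic scales $R'\gtrsim|s|$. There are boundedly many pieces per scale. Let $Y_1\in\{I,X\}$ and $Y_2\in\{I,X^T\}$, and let $\alpha$ count those that are not $I$. For any operator-valued $\Psi$ acting in the other directions,
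\begin{equation}\label{piece}
\Big\|\int_\gamma\Psi\otimes Y_1WY_2\,|d\lambda|\Big\|\lesssim m(R')\sup\|\Psi\|,\qquad m(R')=\min(R',\Lambda^2/|s|)^{\alpha/2}.
\end{equation}
Off the lower ray, \eqref{res} and $\|X\|\le\Lambda|s|^{-1/2}$ give the pointwise bound $\|Y_1WY_2\|\lesssim m(R')/R'$. On the lower ray, write $W=W^{1/2}W^{1/2}$ and use the Cauchy--Schwarz inequality, \eqref{mass} and \eqref{res}. In a damped direction with $\alpha\le1$, estimate \eqref{gain} allows us to take instead
\[
m(R')=R'^{\,\alpha/2}\rho(R'),\qquad \rho(R')=\min(1,R'|s|^{-1/2})^{1/2}.
\]

\emph{Step 4: summation.} Apply Step 3 in each variable to $(s+\sum\lambda_j)^{-1}$. This represents $\cP^{-1}$. Consider a product of $n$ pieces whose largest scale is $R$.

Suppose that one piece lies on the upper ray and has scale $\gtrsim R$. Integrate in that variable first, using the pointwise bound. By \eqref{geo}, the integral of $|s+\sum\lambda_j|^{-1}$ over that piece is $\lesssim\log(1/|s|)$. If there is no such piece, use \eqref{geo2}. In both cases, \eqref{piece} in the remaining variables bounds the contribution by $CR^{-1}\log(1/|s|)\prod_jm_j(R)$.

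There are $O(\log^{n-1}(2+R/|s|))$ such products. For a block of $\cT$ with $\alpha\le1$ velocity indices, we get the bound
\[
C|s|^{-\alpha/2}\log\frac1{|s|}\sum_{R\gtrsim|s|}\log^{n-1}\Big(2+\frac R{|s|}\Big)R^{\alpha/2-1}\rho(R)\lesssim|s|^{-3/4}\log^{n+1}\frac1{|s|}.
\]
For $\cT_{uu}$, the factor $R^{\alpha/2-1}\rho(R)$ is replaced by $\min(1,\Lambda^2/(|s|R))$. This gives $|s|^{-1}\log^{n+1}(\Lambda/|s|)$.

Finally let $n=2$, and apply \eqref{2D} to $p=\cP^{-1}\cO^T(0,u)$. We get
\[
\|\cT_{uu}u\|^2\le|s|^{-1}\|u\|\,\|\cT_{uu}u\|+\|\cT_{pu}u\|^2,
\]
so $\|\cT_{uu}\|\lesssim|s|^{-1}$.
\end{proof}

\subsection{A symmetrizer for the remaining frequencies}
Put $b_0=s_0/2$, and fix a small $\delta\le b_0/6$. In this subsection $\omega\ge b_0$ and $|s-i\omega|\le3\delta$. All constants are independent of $\omega$.

We have $\|S-I\|\lesssim1/|s|$ and $\Re S\ge1/2$. For a fixed $\epsilon>0$, the numerical range of $S$ lies in $-\pi/2+4\epsilon\le\arg\le0$. If $\delta$ is small, that of $K$ lies in $-\pi/2-\epsilon\le\arg\le0$. Let $k=K(|s|)^{1/2}$. The spectral theorem for $D+J^u$ gives
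\[
|(Kp,q)|\lesssim\|kp\|\|kq\|,\qquad |s|\|BGp\|^2\lesssim\|kp\|^2\lesssim|(Kp,p)| .
\]
Define
\[
\|p\|_s^2=\|p\|^2+|s|^{-1}\sum_j\|k_jp\|^2,
\]
and let $\|\cdot\|_{-s}$ be the dual norm. These norms are uniformly equivalent as $s$ ranges over the disc. Moreover,
\begin{equation}\label{der}
\|\cO p\|\lesssim\|p\|_s,\qquad|\langle\partial_s\cP\,p,q\rangle|\lesssim\|p\|_s\|q\|_s .
\end{equation}

For $-\pi/2-3\epsilon\le\arg z\le\pi/2-2\epsilon$, the numerical ranges of $zS$ and $K$ lie in a common sector of opening $\pi-\epsilon$. Hence $|z|\|p\|^2+\|kp\|^2\lesssim|A(z,p)|$. Put $\varphi=5\epsilon/2$, and let $\xi=(iL)^{1/2}$ be the principal root, equal to zero on $\ker L=\cN$. Then $e^{i\varphi}L$ and $\xi$ are uniformly sectorial of angle less than $\pi/2$. With $\mathsf e(\tau)=\exp(-\tau e^{i\varphi}L)S^{-1}$, Cauchy's formula gives
\[
\|\mathsf e\|\lesssim1,\quad\|k\mathsf e\|+\|\mathsf ek\|+\|\xi\mathsf e\|\lesssim\tau^{-1/2},\quad\|k\mathsf ek\|\lesssim\tau^{-1},\quad\|\xi^me^{-y\xi}\|\lesssim y^{-m}\ \ (m\le3).
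\]

If $q$ is in the range of $L$, then $Sq\perp\cN$, and so $\|q\|\lesssim\|q-\Pi q\|$. By \eqref{P}, $\|q\|\lesssim|s|\|Lq\|$. Therefore
\begin{equation}\label{decay}
\|\xi e^{-y\xi}\|\lesssim\min(y^{-1},|s|y^{-3}).
\end{equation}

Next let
\[
\cG=\Big(\omega\cS+\sum_jK_j\cS_j\Big)^{-1}=e^{i\varphi}\int_0^\infty\exp(-e^{i\varphi}\omega\tau)\,\mathsf e_1(\tau)\cdots\mathsf e_n(\tau)\,d\tau .
\]
The bounds on $\mathsf e$, together with $\|k\|\lesssim\Lambda$, give
\begin{equation}\label{ell}
\begin{gathered}
|s|\|\cG f\|_s+|s|^{1/2}\|\xi_j\cG f\|\lesssim\|f\|,\qquad|s|\|\cG f\|\lesssim\|f\|_{-s},\\
|s|\|\cG f\|_s\lesssim(\log\Lambda)\|f\|_{-s}.
\end{gathered}
\end{equation}
There is a fixed $b_1\ge2$ such that the factor $\log\Lambda$ can be omitted for $\omega\ge b_1$. Indeed, $(\cG^{-1}p,p)=\omega\|p\|^2+\sum(K_jp,p)+O(\|p\|_s^2)$, and the main term has modulus $\gtrsim|s|\|p\|_s^2$.

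\begin{lemma}\label{lem:sym}
For $a>0$ there is a Hermitian matrix $\cQ(s)$, with $\|\cQ\|\lesssim1$, such that $p=\cP^{-1}f$ satisfies
\begin{equation}\label{sym}
a\|p\|_s^2\lesssim\Re(\cQ p,\cS^{-1}f)+a\|f\|^2 .
\end{equation}
In particular $\|\cP^{-1}f\|_s\lesssim\|f\|/a$. Let $\Delta$ be the closed disc of radius $\delta$ about $s_*=a_*+i\omega$, where $0<a_*\le\delta$. Then the restriction of $\cQ$ to the vertical diameter of $\Delta$ extends analytically to $\Delta$, with norm $\lesssim1$.
\end{lemma}
\begin{proof}
Consider first one direction. Write $S=S_R-iS_I$ and $K=K_R-iK_I$, with Hermitian parts. Then $S_R\ge I$, and $S_I,K_R,K_I\ge0$. Let $p(y)=e^{-y\xi}p$, so that $Sp_{yy}=iKp$. As $y\to\infty$, $p(y)$ tends exponentially to some $p_\infty\in\cN$. Define the Hermitian form
\begin{equation}\label{Q}
Q(p)=(S_Rp,p)-2\int_0^\infty\Im(S_Ip_y,p(y))\,dy .
\end{equation}

\emph{Positivity.} We have $\frac d{dy}\Re(Sp_y,p)=(S_Rp_y,p_y)+(K_Ip,p)$. Multiplying by $y$ and integrating gives
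\begin{equation}\label{Qpos}
Q(p)=(S_Rp_\infty,p_\infty)+2\int_0^\infty y\big[(S_Rp_y,p_y)+(K_Ip(y),p(y))\big]dy\ge0 .
\end{equation}

\emph{Accretivity.} Polarize \eqref{Q}, and use $Lp(y)=-ip_{yy}$. This gives
\[
\Re Q(Lp,p)=\Re(S_RLp,p)+\int_0^\infty\Re\big[(S_Ip_{yyy},p)-(S_Ip_y,p_{yy})\big]dy .
\]
The integrand is the derivative of $\Re(S_Ip_{yy},p)-(S_Ip_y,p_y)$. Hence
\begin{equation}\label{Qacc}
\Re Q(Lp,p)=(K_Rp,p)+(S_I\xi p,\xi p)\ge0 .
\end{equation}

\emph{Comparison with the norm.} Let $\mathsf E=e^{-y_0\xi}$, where $y_0=\epsilon'\omega^{-1/2}$ and $\epsilon'$ is fixed below. The form $Q(\mathsf Ep)$ is given by \eqref{Q} with $y_0$ in place of $0$. By \eqref{decay} and $\|S_I\|\lesssim1/|s|$,
\begin{equation}\label{Qup}
Q(\mathsf Ep)\lesssim\big(1+|s|^{-1}\log(2+|s|/\epsilon')\big)\|p\|^2\le C_{\epsilon'}\|p\|^2 .
\end{equation}
The operator $\xi$ is symmetric for the pairing $\langle Sp,q\rangle$. Therefore
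\[
\langle Sp,q\rangle=\langle Sp_\infty,q_\infty\rangle+4\int_0^\infty y\langle Sp_y,q_y\rangle\,dy .
\]
By \eqref{Qpos}, the modulus of this is $\lesssim Q(p)^{1/2}Q(q)^{1/2}$. Apply this to $\langle S\mathsf Ep,q\rangle=\langle Sp,\mathsf Eq\rangle$, and use \eqref{Qup}. We get
\begin{equation}\label{Qlow}
\|\mathsf Ep\|^2\le C_{\epsilon'}Q(p).
\end{equation}

\emph{All directions.} From now on let $Q$ and $\mathsf E$ denote the tensor products of the $Q_j$ and of the $\mathsf E_j$, and put $\cQ=\mathsf E^*Q\mathsf E$. Inequalities between nonnegative forms are preserved by tensor products. So \eqref{Qup} and \eqref{Qlow} still hold, and \eqref{Qacc} holds for each $L_j$ in the form $\Re Q(L_jp,p)\ge0$. Since $(s+\sum L_j)\mathsf Ep=\mathsf E\cS^{-1}f$, we find
\[
a\|\mathsf E^2p\|^2\le C_{\epsilon'}\,aQ(\mathsf Ep)\le C_{\epsilon'}\Re(\cQ p,\cS^{-1}f).
\]
On the other hand $p=\cG(f+(\omega-s)\cS p)$. By \eqref{ell},
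\[
\|p\|_s\lesssim\|p\|+\|f\|,\qquad\|p-\mathsf E^2p\|\lesssim y_0\sum_j\|\xi_jp\|\lesssim\epsilon'(\|p\|+\|f\|),
\]
with constants independent of $\epsilon'$. Fixing $\epsilon'$ small proves \eqref{sym}.

The matrices $S$, $\xi$ and $e^{-y\xi}$ are analytic in $s$. Formula \eqref{Q} expresses $\cQ$ through them and their adjoints. Replace every adjoint $M(s)^*$ by $M(s^\sharp)^*$, where $s^\sharp=2a_*-\bar s$. This gives the analytic extension, and the proof of \eqref{Qup} bounds it.
\end{proof}

\subsection{Inversion of the Laplace transform}
Fix $t\ge0$. From now on we integrate along the line $\Re s=a_*=\delta/(1+t)$, on which $|e^{st}|\le e^\delta$.

\begin{lemma}\label{lem:loc}
Let $f$ and $g$ be analytic on $\Delta$, with $\|f\|_{-s},\|g\|_{-s}\le1$ there. Let $\chi$ be supported in $|b-\omega|\le\delta/2$, with $|\chi|+|\chi'|\lesssim1$. Then
\[
\Big|\int\chi(b)e^{st}\langle\cP^{-1}f,g\rangle\,db\Big|\lesssim1+\int_{|b-\omega|\le\delta/2}|\langle\cG f,g\rangle|\,db .
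\]
\end{lemma}
\begin{proof}
Assume first that $\|f\|,\|g\|\lesssim1$ on $\Delta$. Multiply \eqref{sym} by $\delta^2+(s-s_*)^2$, which is nonnegative on the vertical diameter, and integrate over that diameter. The function $(\cQ\cP^{-1}f,\cS^{-1}f)$ extends analytically to the right half of $\Delta$, by the same reflection as in Lemma \ref{lem:sym}. The extension is $O(1/\Re s)$. On the right semicircle, $|\delta^2+(s-s_*)^2|=2\delta\Re(s-s_*)$. Moving the integral there, we obtain
\[
a_*\int_{|b-\omega|\le\delta/2}\|\cP^{-1}f\|_s^2\,db\lesssim1,
\]
and the same for $g$.

Let $\mathcal I$ be the integral to be estimated. Lemma \ref{lem:sym} gives $|\mathcal I|\lesssim1/a_*$. Now integrate by parts in $b$. Cauchy's estimates bound the derivatives of $f$ and $g$, and $\partial_s\cP^{-1}=-\cP^{-1}(\partial_s\cP)\cP^{-1}$. By \eqref{der},
\[
t|\mathcal I|\lesssim\frac1{a_*}+\int_{|b-\omega|\le\delta/2}\|\cP^{-1}f\|_s\|\cP^{-1}g\|_s\,db\lesssim\frac1{a_*}.
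\]
Hence $|\mathcal I|\lesssim1$. In the general case, use
\[
\cP^{-1}=\cG+(\omega-s)\cG\cS\cG+(\omega-s)^2\cG\cS\,\cP^{-1}\cS\cG .
\]
By \eqref{ell}, the second term contributes $O(1)$. The first case applies to the third term, with $(\omega-s)\cS\cG f$ and $(\omega-s)\cS\cG g$.
\end{proof}

Take a smooth partition of unity $\sum_{m\ge0}\chi_m=1$ on $[b_0,\infty)$. The $\chi_m$ are translates of one function, and are supported within $\delta/2$ of $\omega_m=b_0+m\delta/2$. Put $\zeta(b)=1-\sum_{\omega_m\ge b_1}\chi_m(|b|)$, so that $\zeta\in C_c^\infty$. It suffices to test $\mathsf T(t)$ on real unit vectors $U$ and $U'$.

\emph{Frequencies above $b_1$.} Let $\cP_0,\cO_0,\cT_0$ be the operators for $D=0$, evaluated at $s+1$. By \eqref{en}, the inverse transform of $\cT_0$ has norm at most $2e^{-t}$. Put $p_U=\cP_0^{-1}\cO_0^TU$.

Plancherel's theorem and \eqref{en} bound the integrals of $\|\tilde U\|^2$, $(J_j^p\tilde p,\tilde p)$ and $(J_j^u\tilde u_j,\tilde u_j)$ for the undamped solution, along each vertical line with real part at least $1/2$. At $s+1$ we have $\tilde p=p_U$ and $G_jp_U=u_j-(s+1+J_j^u)\tilde u_j$, where $u_j$ is the component of $U$. It follows that
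\[
\int_{b\ge1}\|p_U\|_s^2\,db\lesssim1\qquad\text{on each line with }|\Re s|\le3\delta .
\]

The difference of $B$ and its undamped, shifted version $B_0$ is $B(1-D)B_0$. Together with $\|S-I\|\lesssim1/|s|$, this gives
\[
|\langle(\cP-\cP_0)p,q\rangle|\lesssim\|p\|_s\|q\|_s,\qquad\|(\cO-\cO_0)p\|\lesssim|s|^{-1}\|p\|_s .
\]
So $f_U=\cO^TU-\cP p_U$ is analytic and satisfies $\|f_U\|_{-s}\lesssim|s|^{-1}+\|p_U\|_s$. Let $\Delta_m$ be the disc $\Delta$ for $\omega=\omega_m$. The mean value inequality on the doubled discs yields
\[
\sum_{\omega_m\ge b_1}\ \sup_{\Delta_m}\|f_U\|_{-s}^2\lesssim1 .
\]
Now
\[
\langle(\cT-\cT_0)U,U'\rangle=\langle\cP^{-1}f_U,f_{U'}\rangle+\langle f_U,p_{U'}\rangle+\langle(\cO-\cO_0)p_U,U'\rangle .
\]
The last two terms have bounded integrals over $b\ge1$. To the first we apply Lemma \ref{lem:loc} on each $\Delta_m$, using \eqref{ell} without the logarithm. We then sum by the Cauchy--Schwarz inequality. Since $\|\cT_0\|\le2$ on the support of $\zeta$, we conclude that
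\begin{equation}\label{high}
\Big\|\mathsf T(t)-\frac1{2\pi}\int\zeta(b)e^{st}\cT(s)\,db\Big\|\lesssim1 .
\end{equation}

\emph{Frequencies between $b_0$ and $b_1$.} For the boundedly many remaining $m$, apply Lemma \ref{lem:loc} with $f=\cO^TU$ and $g=\cO^TU'$. By \eqref{ell}, $\langle\cG f,g\rangle$ is $O(1)$ if $U$ or $U'$ has no velocity component, and it is $O(\log\Lambda)$ in all cases. For $n=2$ it is always $O(1)$. Indeed, $p=\cG f$ satisfies $\|p\|\lesssim1$, and the first inequality in \eqref{2D} gives $\|\cO p\|^2\lesssim\|\cO p\|+\|p\|^2$.

\emph{Frequencies below $b_0$.} Integrate the bounds of Lemma \ref{lem:low} over $|b|\le b_0$, with $|s|\ge a_*$. The result is $O(\Theta(t))$ for $\cT_{uu}$, and $O(1)$ for the other three blocks. This completes the proof. \hfill$\square$

\section{Proof of Theorem \ref{thm:cont}}\label{app:cont}
\emph{Part 1.} Let $H_j$ consist of the continuous piecewise linear functions on a uniform mesh that vanish at ends with $r=1$. Take $V_j=L^2(\Omega_j)$, $G_j=\partial_j$ and $J_j^u=0$. Let $J_j^p$ and $D_j$ be given by the forms $\sum\beta pq$ and $\int d_jpq$. Then (H1)--(H3) hold uniformly in the mesh, by Poincar\'e's inequality.

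With the data projected onto these spaces, \eqref{red} is the Galerkin approximation of \eqref{weak}. It converges for each real $s>0$, by C\'ea's lemma. Proposition \ref{prop} bounds the inverse transforms of the approximations in $L^\infty(0,\infty;L^2)$, in the cases listed in part 1. They therefore converge weak-$*$, and the bounds pass to the limit.

\emph{Part 2.} It remains to bound $\langle\mathsf T_{uu}(t)u,v\rangle$ by $C\|u\|\|v\|$, for vector fields $u,v\in C_c^\infty(\Omega^*)$. For such fields,
\[
\langle\cT_{uu}u,v\rangle=s^{-2}\langle\cP^{-1}\operatorname{div}u,\operatorname{div}v\rangle .
\]
By the bound on $\mathsf T_{pp}$ and Vitali's theorem, the Galerkin approximations of this function converge locally uniformly in $\Re s>0$. Their inverse transforms converge for every $t$. So \eqref{high}, tested on $u$ and $v$, holds for the continuous problem.

Let $\cT^{\rm free}$ be the corresponding operator for the wave equation in $\mathbb R^n$. Its inverse transform has norm at most $2$, and the Fourier transform of $\zeta$ is integrable. Hence $\int\zeta e^{st}\cT^{\rm free}db$ is bounded uniformly in $t$. It now suffices to show that $\cT_{uu}-\cT_{uu}^{\rm free}$ is bounded on $L^2(\Omega^*)$, uniformly for $s$ in bounded subsets of $\Re s>0$. We use the method of images, as in \cite{DJ}.

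For real $s>0$, put $w_j=\int^{x_j}(s+d_j)$. Then \eqref{weak} becomes the Robin problem for $s(1-\Delta_w)$ in a box, with conditions $\partial_\n p+\beta p=0$. In one dimension, the Green's function of $\mu^2-\partial_w^2$ is
\[
\frac1{2\mu}\sum_{m\in\mathbb Z}\rho_m(\mu)e^{-\mu W_m}.
\]
Here $W_m$ is the length of a path from the source to the receiver with $|m|$ reflections, and the sign of $m$ gives its initial direction. The factor $\rho_m$ is the product of the coefficients $(\mu-\beta)/(\mu+\beta)$ along the path, read as $-1$ when $r=1$.

For $0<\beta<\infty$, the function $((\mu-\beta)/(\mu+\beta))^k-1$ has $H^1$-norm $O(k)$ on the imaginary axis. It is therefore the Laplace transform of a function with $L^1$-norm $O(k)$. So $\rho_m$ is the Laplace transform of a measure $\nu_m$ on $[0,\infty)$, with total variation $O(1+m^2)$.

Passing to heat kernels and taking products, we find that the kernel of $\cP^{-1}$ on $\Omega^*\times\Omega^*$ is
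\[
s^{n-1}\sum_{m\in\mathbb Z^n}\int\Phi(\varrho)\,d\nu_{m}(y),\qquad\varrho^2=\sum_j(sX_j+\Sigma_j+y_j)^2 .
\]
Here $\Phi(\varrho)$ is $K_0(\varrho)/2\pi$ for $n=2$ and $e^{-\varrho}/4\pi\varrho$ for $n=3$, and $\nu_m$ is the product measure. The number $X_j$ is the length of the path in the variable $x_j$, and $\Sigma_j$ is the integral of $d_j$ along it. If $m_j=0$, then $\Sigma_j=y_j=0$ and we take $X_j=x_j-x_j'$. Otherwise $X_j\simeq\Sigma_j\simeq|m_j|$, because the PML surrounds $\Omega^*$. The term $m=0$ is the free kernel.

Let $m\ne0$, let $s=a+ib$ with $a>0$, and put $Y=aX+\Sigma+y$. Then
\[
\varrho^2=|Y|^2-b^2|X|^2+2ib\,Y\cdot X,\qquad Y\cdot X\gtrsim|m|^2 .
\]
So $\varrho^2$ avoids $(-\infty,0]$. Moreover $|\Im\varrho|\le|b||X|$, whence $\Re\varrho\ge Y\cdot X/|X|\gtrsim|m|$. Also $|Y|\le\Re\varrho+|b||X|$. For bounded $s$ it follows that $|\partial_x\partial_{x'}\Phi(\varrho)|\le C|s|^2e^{-c|m|}$.

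The series over $m\ne0$ thus continues analytically to $\Re s>0$, and the kernel of $\cT_{uu}-\cT_{uu}^{\rm free}$ is $O(|s|^{n-1})$ on bounded sets. \hfill$\square$

\section{Proof of Theorem \ref{thm:ex}}\label{app:ex}
\emph{Reduction to one dimension.} In the second direction, $G_21=-x_2$, $G_2^*x_2=-1$, $J_2^p=I$ and $J_2^u=0$. By \eqref{red}, $\tilde p=q(x_1)$ and $\tilde u_2=x_2(\mathbf 1_0+q)/s$. Drop the index $1$, and put $w=-sBGq$. Then
\begin{equation}\label{sys}
(1+s+s^2)Sq+sJ^pq-G^*w=-\mathbf 1_0,\qquad Sw+s^{-1}J^uw+Gq=0 .
\end{equation}
Let $M(t)$ be the mean of $u_2(\cdot,1,t)$ over $e_0$, and let $q_0$ be the mean of $q$ over $e_0$. Then $\tilde M=(1+q_0)/s$. The norm of $u(t)$ on the undamped element is at least $|M(t)|\,\|u^0\|$.

Put $s=h\varsigma/4$, where $\varsigma=1+i\eta$ and $|\varsigma|\le N/10$. Let $|q|_m$ be the Euclidean norm of the two nodal values on $e_m$, and define
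\[
\|(q,w)\|_*^2=\sum_m(m+1)\big(|q|_m^2+|w|_m^2\big)+h^{-1}(J^uw,w).
\]
The nodal weights on $e_m$ are $mh/2$ for $m\ge1$, and $\Re s^{-1}=4/(h|\varsigma|^2)$. Hence, for large $N$, the real part of the quadratic form of \eqref{sys} is at least $c|\varsigma|^{-2}\|(q,w)\|_*^2$. In particular, $q_0$ is bounded for bounded $\eta$.

\emph{An approximate solution.} Let $I_k$ be the modified Bessel functions. We use three standard facts \cite[\S\S10.14, 10.29, 10.40]{DLMF}. First, $I_{k-1}-I_{k+1}=(2k/\varsigma)I_k$. Second, $|I_k(\varsigma)|\le e\min(1,|\varsigma/2|^k/k!)$. Third, for $k=0,1$ and $|\eta|\to\infty$,
\[
I_k(\varsigma)=\frac{e^\varsigma}{\sqrt{2\pi\varsigma}}\Big(1+(-1)^kz+O(1/|\eta|)\Big),\qquad z=i\operatorname{sgn}(\eta)\,e^{-2\varsigma}.
\]
For $|\eta|\ge\eta_0$, with $\eta_0$ large, put $a_k=-I_k/(I_0+\frac32I_1)$. Then $\sum(1+k)^3|a_k|^2\le C|\varsigma|^C$ and $|a_{2N+1}|\le h$.

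Define $q^*=-1-a_1$ on $e_0$, and $q^*=a_{2m}$ on $e_m$ for $m\ge1$. Let $w^*$ be continuous and piecewise linear, zero at $\pm1$, and equal to $a_{2m+1}$ at the right end of $e_m$ for $0\le m<N$.

Insert $(q^*,w^*)$ in \eqref{sys}, noting that $J^uw^*=0$. Test the first equation with the nodal basis functions, and the second with the interior continuous hat functions. The leading terms are
\[
\frac{2m}\varsigma a_{2m}+\frac{a_{2m+1}-a_{2m-1}}2,\qquad\frac{4m+2}\varsigma a_{2m+1}-a_{2m}+a_{2m+2}\qquad(m\ge1),
\]
together with $\frac12(q^*+a_1+1)$ on $e_0$, and $(\frac12+\frac2\varsigma)a_1-q^*|_{e_0}+a_2$ at $x_1=0$. All of these vanish, by the recurrence and $a_0+\frac32a_1=-1$. The remaining terms have dual norm $O(h|\varsigma|^C)$.

A general test function $v$ for the second equation is a combination of hat functions plus a remainder. The squared nodal values of the remainder sum to at most $C(J^uv,v)\le Ch\|(0,v)\|_*^2$. So the full residual has dual norm $O(h^{1/2}|\varsigma|^C)$. By coercivity, there is a constant $C_1$ such that
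\[
1+q_0=-a_1+O(N^{-1}|\varsigma|^{C_1}),\qquad-a_1=\frac25-\frac85\sum_{l\ge1}\Big(\frac z5\Big)^l+O(1/|\eta|).
\]

\emph{The logarithm.} The function $\phi(\tau)=e^{-\tau}M(4\tau/h)$, extended by zero to $\tau<0$, has Fourier transform $(1+q_0)/\varsigma$. Take $R=N^{1/(C_1+2)}$. The Fej\'er mean of $\phi$ at $\tau=2$ is
\[
\frac1{2\pi}\int_{-R}^R\Big(1-\frac{|\eta|}R\Big)e^{2i\eta}\,\frac{1+q_0}{\varsigma}\,d\eta=-\frac{8e^{-2}}{25\pi}\log R+O(1).
\]
Indeed, the term $l=1$ gives the logarithm. The constant term and the terms $l\ge2$ give integrals of $e^{2i(1-l)\eta}/\eta$ against the cutoff, which are uniformly bounded and have summable coefficients. The error terms contribute $O(1)$.

A Fej\'er mean is bounded by $\sup|\phi|$. So for some $\tau\ge0$ we have $|M(t_N)|\ge ce^\tau\log N$, where $t_N=2N(N+1)\tau$. Since $\log(N+t_N)\le Ce^\tau\log N$, the theorem follows. \hfill$\square$

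\end{document}
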